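\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\la{\lambda}

\begin{document}
\title{Upper large deviations for arbitrary Branching Processes\\ in i.i.d.\ Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_n:n\geq0)$ be a branching process in an i.i.d.\ random environment. We determine $\P(Z_n\geq e^{\theta n})$ on the exponential scale, with no moment, uniformity or regularity assumption on the reproduction. The answer is the minimum of a Chernoff bound and of the expected number of families which are large enough to produce the deviation alone. We deduce that the lower limit of $-\frac1n\log\P(Z_n\geq e^{\theta n})$ is always the rate function that Bansaye and B\"oinghoff obtained under a uniform tail condition, and we give a necessary and sufficient condition for the limit to exist. In particular, their theorem holds without the uniform condition and for every tail exponent in $[0,\infty]$. We then prove the convergence of the conditioned trajectory that they predicted. For regularly varying offspring, we also obtain the exact asymptotics of $\P(Z_n>x)$ in the zone where the heavy tail dominates.
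\end{abstract}

\section{Introduction}
In a branching process in random environment (BPRE), all individuals of a generation use the same offspring law, and this law is drawn anew in each generation. The model goes back to \cite{SW,AK}. Such a population can become unusually large through a long run of favorable environments, or because some individual has a huge number of children.

The upper large deviations were studied in \cite{Koz} for geometric offspring laws, in \cite{BaBe,HL} for processes which cannot die out, and in \cite{BK} for geometrically bounded tails. Bansaye and B\"oinghoff \cite{BB} included heavy tails. They computed the rate function when the tail of $Z_1$ has an exponent $\beta\in(1,\infty)$ and a matching polynomial bound holds uniformly over all environments. This uniform bound forces the conditional mean number of children to be bounded. Later, Buraczewski and Dyszewski \cite{BD} and Shklyaev \cite{Sh1,Sh2} obtained exact asymptotics under averaged moment conditions; see \cite{Sh3} for conditioned trajectories and \cite{GMPV} for a recent extension to immigration. These sharper results concern deviations in which the tail of the offspring law does not affect the exponential rate.

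Here we remove all assumptions on the reproduction, and we also sharpen the result in the zone where the tail does affect the rate. The proofs use no generating functions. They rest on a Fuk--Nagaev inequality for $Z_n$ and on two lower bounds obtained by truncation.

\medskip
We now define the process. Let $f$ be a random probability generating function and let the environment $\Pi=(f_1,f_2,\ldots)$ consist of i.i.d.\ copies of $f$. Given $\Pi$, the individuals of generation $k$ reproduce independently according to $f_{k+1}$, and $Z_n$ is the size of generation $n$. We write $\P_N$ when $Z_0=N$, and $\P=\P_1$. Let $L$ have conditional generating function $f$, so that $L$ is distributed as $Z_1$, and put
$$m:=\E[L\mid f]\in[0,\infty],\qquad \mu:=\E[m]=\E[L].$$
Throughout, we exclude the trivial case $Z_n\leq1$ by assuming $\P(L\geq2)>0$.

Put $X:=\log m$. When $m<\infty$ a.s., the \textbf{associated random walk} is $S_n:=X_1+\dots+X_n$, where $X_k:=\log f_k'(1)\in[-\infty,\infty)$. In all cases we set
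$$\ph(\la):=\log\E[m^\la;\,m>0]\quad(\la\geq0),\qquad \Lambda(a):=\sup_{\la\geq0}\{\la a-\ph(\la)\}\quad(a\in\R).$$
The function $\ph$ is convex, left continuous and lower semicontinuous, and it may be infinite for all $\la>0$. The cost of survival is
\begin{equation}\label{gamma}
\gamma:=-\min_{0\leq\la\leq1}\ph(\la)=\lim_{n\to\infty}-\frac1n\log\P(Z_n>0).
\end{equation}
The second equality is classical under various conditions (see e.g.\ \cite{Liu}), and we check it in general in Section \ref{seclow}. Finally, we need three exponents in $[0,\infty]$:
$$\alpha:=\sup\{\la:\ph(\la)<\infty\},\qquad \beta:=\liminf_{z\to\infty}\frac{-\log\P(L\geq z)}{\log z},\qquad \bar\beta:=\limsup_{z\to\infty}\frac{-\log\P(L\geq z)}{\log z}.$$
Equivalently, $\beta=\sup\{p\geq0:\E[L^p]<\infty\}$. By Jensen's inequality, $\beta\geq\min(\alpha,1)$, and $\beta>1$ implies $\alpha\geq\beta$. In particular $\beta<\alpha$ implies $\beta\geq1$ and $\mu<\infty$.

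\section{Main results and interpretation}
Taking $L$ independent of the random walk, define for $x>0$
$$B_n(x):=\sum_{k=0}^{n-1}\mu^k\,\P\big(Le^{S_{n-k-1}}>x\big),\qquad C_n(x):=\inf_{0\leq\la\leq1}x^{-\la}e^{n\ph(\la)},$$
with $B_n:=\infty$ if $\mu=\infty$, and let $U_n:=\min(B_n,C_n)$. This function involves only the laws of $L$ and of $m$, and not their joint law.

\begin{theo}\label{T1}
For every BPRE, every $\theta>0$ and $\eps>0$, and all $n$ large enough,
$$e^{-\eps n}\,U_n\big(e^{(\theta+\eps)n}\big)\ \leq\ \P\big(Z_n\geq e^{\theta n}\big)\ \leq\ U_n\big(e^{(\theta-\eps)n}\big)+2\exp\Big(-\frac{e^{\eps n}}{2n}\Big).$$
\end{theo}

The last term is invisible on the exponential scale. It cannot be dropped: for a supercritical Galton--Watson process with bounded nonconstant $L$, the probability stays positive for $\theta$ slightly above $\log m$, while $B_n$ vanishes.

We turn to the rate function. Write $I_n(\theta):=-\frac1n\log\P(Z_n\geq e^{\theta n})$. For $b\in[\beta,\infty]$ and $\theta\geq0$ let
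\begin{equation}\label{psi}
\psi_b(\theta):=\inf\big\{t\gamma+bs+(1-t)\Lambda(a):\ t\in[0,1],\ s,a\geq0,\ s+(1-t)a=\theta\big\},
\end{equation}
where $0\cdot\infty=0$. Then $\psi:=\psi_\beta$ is the function introduced in \cite{BB}. Put $\kappa:=\max(\ph,-\gamma)$. Lemma \ref{dual} in the appendix gives the dual form
\begin{equation}\label{psidual}
\psi_b(\theta)=\sup\{\la\theta-\kappa(\la):\ 0\leq\la\leq b,\ \la<\infty\}.
\end{equation}
If $\beta<\alpha$, let $\theta^\dagger:=\kappa'(\beta+)\geq0$. Then $\psi(\theta)=\beta\theta-\kappa(\beta)$ for $\theta\geq\theta^\dagger$.

\begin{theo}\label{T2}
For every BPRE the following holds.
\begin{enumerate}
\item[(i)] $\liminf_{n\to\infty}I_n(\theta)=\psi(\theta)$ for every $\theta\geq0$.
\item[(ii)] $I_n(\theta)$ converges for every $\theta\geq0$ if and only if $\bar\beta=\beta$ or $\alpha\leq\beta$.
\item[(iii)] If $\beta<\min(\alpha,\bar\beta)$ and $\ph(\beta)\neq\ph(1)$, then $I_n(\theta)$ converges for $\theta<\theta^\dagger$ and does not converge for $\theta>\theta^\dagger$.
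\end{enumerate}
\end{theo}

The following two cases are immediate from (i), (ii) and (\ref{psidual}).

\begin{cor}
If $\log\P(Z_1>z)/\log z\to-\beta$ with $\beta\in[0,\infty]$, then $I_n(\theta)\to\psi(\theta)$ for all $\theta\geq0$. If $\alpha\leq1$, then $I_n(\theta)\to\Lambda(\theta)$ for all $\theta\geq0$, whatever the tail of $Z_1$.
\end{cor}

Theorem 1 of \cite{BB} is the first statement under three further assumptions: $1<\beta<\infty$, $\alpha>0$, and
$$\P(L>z\mid f,\,L>0)\leq d\,(m\wedge1)\,z^{-\beta}\quad\text{a.s. for all }z,$$
with a nonrandom constant $d$. For $\beta>1$, the inequality $\liminf I_n\geq\psi$ can also be derived from the moment estimates in \cite[Section 3]{BD}.

\paragraph{Path interpretation.}
The $k$-th term of $B_n(x)$ counts the individuals of generation $k$ whose children are expected, given the environment, to have more than $x$ descendants at time $n$. When the tail of $L$ has an exponent, this reduces to the strategies in (\ref{psi}), described in \cite{BB}: survive until time $tn$, jump to $e^{sn}$, then grow at rate $a$. When the tail is irregular, only some jump sizes are cheap. One then has to allow the jump to come from a population which is already large, and this is the role of the factor $\mu^k$. For small $\theta$ the sum $B_n$ may overcount, since many such individuals appear together, and $C_n$ takes over.

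It is predicted in \cite[Section 2]{BB}, without proof, that the conditioned process follows the optimal strategy. The next result confirms this. It covers the case of bounded $m$, where $\alpha=\infty$.

\begin{theo}\label{T3}
Assume that $1<\beta=\bar\beta<\alpha$ and $\ph(\beta)\neq\ph(1)$. Let $\theta>\max(0,\ph'(0+))$ and $\delta\in(0,1)$, and define $\pi_\theta$ and $T$ as follows.
\begin{itemize}
\item If $\ph(\beta)<\ph(1)$, let $\pi_\theta:=0$ and $T:=[0,1-\delta]$.
\item If $\ph(\beta)>\ph(1)$, let $\la$ maximize $\la\theta-\kappa(\la)$ on $[0,\beta]$, with $\la=\beta$ if $\theta\geq\theta^\dagger$, and let
$$\pi_\theta(t):=\big(\theta-(1-t)\ph'(\la)\big)^+ .$$
Let $T:=[0,1]$ if $\theta<\theta^\dagger$ and $T:=[\delta,1]$ otherwise.
\end{itemize}
Then for every $\eps>0$, exponentially fast in $n$,
$$\P\Big(\sup_{t\in T}\big|\tfrac1n\log Z_{\lfloor tn\rfloor}-\pi_\theta(t)\big|>\eps\ \Big|\ Z_n\geq e^{\theta n}\Big)\longrightarrow0 .$$
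\end{theo}

Thus the jump takes place at the end if $\ph(\beta)<\ph(1)$, and at the beginning if $\ph(\beta)>\ph(1)$ and $\theta>\theta^\dagger$. In the excluded case $\ph(\beta)=\ph(1)$, the optimal strategy is not unique for large $\theta$. The straight line path, for deviations caused by the environment alone, was known in other settings \cite{BaBe,Sh3}.

\paragraph{Exact asymptotics beyond the phase transition.}
The exact asymptotics of \cite{BD,Sh1,Sh2} do not reach the zone $\theta>\theta^\dagger$. There, $B_n$ is an equivalent of the probability.

\begin{theo}\label{T4}
Assume that $\P(L>z)$ is regularly varying with index $-\beta$, where $1<\beta<\alpha$, and let $\theta>\theta^\dagger$. Then, as $n\to\infty$, uniformly in $x\geq e^{\theta n}$,
$$\P(Z_n>x)\sim B_n(x).$$
If moreover $\P(L>z)\sim c_Lz^{-\beta}$, then in the same range
$$\P(Z_n>x)\sim c_L\,x^{-\beta}\sum_{k=0}^{n-1}\E[m]^k\,\E[m^\beta]^{\,n-1-k}.$$
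\end{theo}

For supercritical Galton--Watson processes, the sum $B_n$ and this equivalence are due to Denisov, Korshunov and Wachtel \cite{DKW}. We do not treat the exact asymptotics at the point $\theta=\theta^\dagger$.

\medskip
{\bf Notations:} Let $a_+$ be the essential supremum of $X$. The function $\Lambda$ is convex and nondecreasing, and
$$0\leq-\ph(0)\leq\Lambda(a)\leq-\log\P(X\geq a).$$
Hence it is finite and continuous on $(-\infty,a_+)$ and tends to $-\ph(0)$ at $-\infty$. It is infinite on $(a_+,\infty)$.

Put $\theta_1:=\E[m\log m]/\mu\in(-\infty,\infty]$, with $\theta_1:=\infty$ if $\mu=\infty$. If $\theta_1=\infty$, then $\ph=\infty$ on $(1,\infty)$. Otherwise Jensen's inequality gives
\begin{equation}\label{tangent}
\ph(\la)\geq\ph(1)+\theta_1(\la-1)\qquad(\la\geq0).
\end{equation}
So the supremum defining $\Lambda(a)$ can be restricted to $\la\leq1$ if $a\leq\theta_1$, and to $\la\geq1$ if $a\geq\theta_1$. It also follows that $\kappa=\ph$ on $[0,1]$ and $\kappa=\max(\ph,\ph(1))$ on $[1,\infty)$. The conditional Jensen inequality and Markov's inequality give
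\begin{equation}\label{markov}
\P_N(Z_n\geq x)\leq(N/x)^\la e^{n\ph(\la)}\qquad(0\leq\la\leq1,\ x>0).
\end{equation}
We use without comment that $\P_N(Z_n\geq x)$ is nondecreasing in $N$.

\section{Proof of the lower bound of Theorem \ref{T1}}\label{seclow}
We compare $Z$ with a truncated process. For an integer $M$, let $m_M:=\E[L\wedge M\mid f]$ and $G_M:=\{m_M\geq1/M\}$. Define $Z^M\leq Z$ by keeping at most $M$ children of each individual, and none when the environment is outside $G_M$. The walk $S^M$ associated with $Z^M$ has steps $X^M=\log m_M$ on $G_M$ and $X^M=-\infty$ elsewhere. Let $\ph_M$ and $\Lambda_M$ be the corresponding functions. By monotone convergence, $\ph_M\uparrow\ph$. Moreover
\begin{equation}\label{trunc}
\Lambda_M(b)\downarrow\Lambda(b)\qquad(b<a_+).
\end{equation}
Indeed, $\P(X^M>b)>0$ for large $M$. For $\eta>0$ the sets $\{\la\geq0:\la b-\ph_M(\la)\geq\Lambda(b)+\eta\}$ are then compact and decreasing, with empty intersection. So one of them is empty.

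The first proposition says that the population can follow the environment at the cost $\Lambda$, uniformly in its initial size. It replaces Proposition 1 of \cite{BB}.

\begin{prop}\label{P1}
For all $\eps>0$ and $A<\infty$ there is $c>0$ such that, whenever $a\leq A$, $j\geq1$, $N\geq1$ and $cNe^{(a-\eps)j}\geq1$,
$$\P_N\big(Z_j\geq cNe^{(a-\eps)j}\big)\geq c\,e^{-(\Lambda(a)+\eps)j}.$$
\end{prop}

\begin{proof}
We may assume $a\leq a_+$. Let $\eta:=\eps/4$ and choose $b_0<a_+$ with $\Lambda(b_0)\leq-\ph(0)+\eta$. If $a\leq b_0$, put $b:=b_0$. Otherwise let $b$ be the largest point of $b_0+\eta\mathbb Z$ which is strictly less than $a$. Then $b$ ranges over a finite set, and
$$b<a_+,\qquad b\geq a-\eta,\qquad \Lambda(b)\leq\Lambda(a)+\eta .$$
It is therefore enough to find, for fixed $b<a_+$, a constant $c>0$ such that
\begin{equation}\label{fixedb}
\P_N\big(Z_j\geq cNe^{(b-\eta)j}\big)\geq c\,e^{-(\Lambda(b)+3\eta)j}\quad\text{whenever }cNe^{(b-\eta)j}\geq1 .
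\end{equation}

By (\ref{trunc}), choose $M$ with $\P(X^M>b)>0$ and $\Lambda_M(b)\leq\Lambda(b)+\eta$. Let $E_j:=\{S^M_i\geq bi\text{ for all }i\leq j\}$. If $S_j^M\geq bj$, then rotating the increments so as to start at a minimum of $S_i^M-bi$ gives a path in $E_j$. Thus $\P(E_j)\geq\P(S_j^M\geq bj)/j$. Cram\'er's theorem \cite{DZ}, applied to the steps conditioned on $G_M$, yields $c_0>0$ with
$$\P(E_j)\geq c_0\,e^{-(\Lambda(b)+2\eta)j}\qquad(j\geq1).$$

In an environment belonging to $G_M$, the variance of $L\wedge M$ is at most $Mm_M\leq M^2m_M^2$. Let $N_0:=\lceil M^2(1-e^{-\eta})^{-3}\rceil$. By Chebyshev's inequality, a generation of $Z^M$ of size at least $N_0$ is multiplied by at least $e^{-\eta}m_M$ with conditional probability at least $e^{-\eta}$.

Suppose that $N\geq N_0$ and $Ne^{(b-\eta)j}\geq N_0$. On $E_j$ we have $Ne^{S_i^M-\eta i}\geq Ne^{(b-\eta)i}\geq N_0$ for all $i\leq j$. By induction on $i$, we get $Z_i^M\geq Ne^{S_i^M-\eta i}$ for all $i\leq j$ with conditional probability at least $e^{-\eta j}$. Hence
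\begin{equation}\label{largeN}
\P_N\big(Z_j\geq Ne^{(b-\eta)j}\big)\geq c_0\,e^{-(\Lambda(b)+3\eta)j}.
\end{equation}
This proves (\ref{fixedb}) for $N\geq N_0$ and $c\leq\min(c_0,1/N_0)$.

Now let $N<N_0$. Since $\P(L\geq2)>0$, there is $r$ with $\P(Z_r\geq N_0)>0$. If $2cN_0\leq e^{-|b-\eta|r}$, the condition in (\ref{fixedb}) forces $b>\eta$ and $j>r$. We reach $N_0$ in $r$ steps and apply (\ref{largeN}) to the remaining $j-r$ steps. This gives (\ref{fixedb}) for $c$ small enough.
\end{proof}

The second proposition estimates the chance of one large family in generation $k$. Its second moment argument is in the spirit of Agresti's bound for the survival probability \cite{Ag}. For an integer $K\geq1$, let $q_K:=\P(L\geq K\mid f)$.

\begin{prop}\label{P2}
Assume $\theta_1<\infty$ and put $\rho:=\max(\theta_1,0)$. For every $\eps>0$ there is $c>0$ such that, for all $k\geq0$ and $K\geq1$,
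$$\P(Z_{k+1}\geq K)\geq c\,e^{-\eps k}\mu^k\,\E\big[q_K\wedge e^{-\rho k}\big].$$
\end{prop}

\begin{proof}
Let $Y$ be the number of individuals in generation $k$ of $Z^M$ which have at least $K$ children in $Z$. Let $q$ be the value of $q_K$ in the environment $f_{k+1}$. On $G_M$, the second factorial moment of $L\wedge M$ is at most $M^2m_M^2$. Hence, on $\{S_k^M>-\infty\}$,
$$\E[Y\mid\Pi]=qe^{S_k^M},\qquad \E[Y(Y-1)\mid\Pi]\leq M^2q^2e^{2S_k^M}\sum_{i<k}e^{-S_i^M}.$$
With $D_k:=\max_{0\leq i\leq k}(S_k^M-S_i^M)$, the Cauchy--Schwarz inequality gives
$$\P(Y>0\mid\Pi)\geq\frac{e^{S_k^M}\,(q\wedge e^{-D_k})}{M^2(k+1)}.$$

Let $\mu_M:=\E[m_M;G_M]$, and tilt each of $f_1,\dots,f_k$ by the density $e^{X^M}/\mu_M$. As $M\to\infty$, we have $\mu_M\to\mu$, and the tilted mean of $X^M$ tends to $\theta_1$ by dominated convergence. Fix $M$ such that $\mu_M\geq\mu e^{-\eps/3}$ and this mean is less than $\rho+\eps/3$. By time reversal, $D_k$ has the tilted law of $\max_{i\leq k}S_i^M$. By the law of large numbers, there is $C$ such that, for every $k$, $D_k\leq(\rho+\eps/3)k+C$ with tilted probability at least $1/2$. As $q$ is independent of $f_1,\dots,f_k$,
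$$\P(Z_{k+1}\geq K)\geq\P(Y>0)\geq\frac{\mu^ke^{-2\eps k/3-C}}{2M^2(k+1)}\,\E\big[q_K\wedge e^{-\rho k}\big].\qedhere$$
\end{proof}

\begin{proof}[Proof of (\ref{gamma})]
Taking $x=1$ in (\ref{markov}) gives $\P(Z_n>0)\leq e^{-\gamma n}$. If $\theta_1\leq0$, then $\gamma=-\log\mu$ by (\ref{tangent}), and Proposition \ref{P2} with $K=1$ gives the matching lower bound. If $\theta_1>0$, then $a_+>0$ and $\gamma=\Lambda(0)$. In this case we apply Proposition \ref{P1} with $0<\eps<a$ and let $a\downarrow0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
Write $p_n:=\P(Z_n\geq e^{\theta n})$ and $\theta':=\theta+\eps$. By Proposition \ref{P1}, for all $a>\theta$ and $\delta>0$,
\begin{equation}\label{nojump}
p_n\geq e^{-(\Lambda(a)+\delta)n}\quad\text{for $n$ large}.
\end{equation}
If $\theta'\leq\theta_1$, then $C_n(e^{\theta'n})=e^{-n\Lambda(\theta')}$ and we are done.

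So assume $\theta'>\theta_1$, which implies $\mu<\infty$. We show that $B_n(e^{\theta'n})\leq e^{\eps n}p_n$. Fix $\theta''$ with $\max(\theta,\theta_1)<\theta''<\theta'$, and a small $\delta\in(0,\theta''-\theta)$. Below, $n$ is large, $k+j=n-1$, and $C$ does not depend on $\delta$ or $n$.

\smallskip
\emph{Step 1: the last stage may be assumed long.} Let $j_0:=\lceil\delta n\rceil$ and fix $a_*\leq0$ with $\P(X\geq a_*)>0$. For $j<j_0$, adding $j_0-j$ steps of size at least $a_*$ shows that
$$\mu^{n-1-j}\,\P\big(Le^{S_j}>e^{\theta'n}\big)\leq e^{C\delta n}\mu^{n-1-j_0}\,\P\big(Le^{S_{j_0}}>e^{\theta'n+a_*j_0}\big).$$
Hence, if $\delta$ is small enough,
\begin{equation}\label{step1}
B_n(e^{\theta'n})\leq ne^{C\delta n}\max_{j_0\leq j<n}\mu^k\,\P\big(Le^{S_j}>2e^{\theta''n}\big).
\end{equation}

\emph{Step 2: the size of the family.} Fix $j\geq j_0$. For $K\geq1$ put
$$a_K:=\frac{\theta''n-\log K}{j}\leq\frac{\theta''}{\delta},\qquad g(K):=e^{-j\Lambda(a_K)}.$$
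By Chernoff's bound, $\P(Ke^{S_j}\geq e^{\theta''n})\leq g(K)$. Choose $D\geq\theta''$ with $\Lambda(\theta''-D)\leq-\ph(0)+\delta$. For $K\geq e^{Dn}$ we have $a_K\leq\theta''-D$, and so $\P(S_j>-\infty)=e^{j\ph(0)}\leq e^{\delta n}g(K)$. Split the range of $L$ into dyadic blocks $[K,2K)$ with $K<e^{Dn}$ and one remaining unbounded block. There are $O(n)$ blocks, so
\begin{equation}\label{step2}
\P\big(Le^{S_j}>2e^{\theta''n}\big)\leq e^{2\delta n}\sup_{K\in\{1,2,\dots\}}\P(L\geq K)\,g(K).
\end{equation}

\emph{Step 3: comparison with $p_n$.} We use
$$\P(L\geq K)\leq\E\big[q_K\wedge e^{-\rho k}\big]+\E\big[q_K;\,q_K>e^{-\rho k}\big].$$
Apply Proposition \ref{P1} with $(\eps,A)=(\delta,\theta''/\delta)$. Since $cKe^{(a_K-\delta)j}=ce^{\theta''n-\delta j}\geq e^{\theta n}$, it gives $\P_K(Z_j\geq e^{\theta n})\geq ce^{-\delta n}g(K)$. By the Markov property and Proposition \ref{P2}, uniformly in $j$ and $K$,
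\begin{equation}\label{first}
p_n\geq\P(Z_{k+1}\geq K)\,\P_K(Z_j\geq e^{\theta n})\geq e^{-3\delta n}\mu^k\,\E\big[q_K\wedge e^{-\rho k}\big]\,g(K).
\end{equation}

The second expectation vanishes if $\rho=0$. Otherwise $\rho=\theta_1$. Since $q_K\leq m/K$, on $\{q_K>e^{-\rho k}\}$ we have $q_K\leq(m/K)^\la e^{\rho k(\la-1)}$ for every $\la\geq1$. Also $g(K)\leq K^\la e^{-\la\theta''n+j\ph(\la)}$. Therefore, by (\ref{tangent}),
$$\mu^k\,\E\big[q_K;\,q_K>e^{-\rho k}\big]\,g(K)\leq e^{k(\ph(1)+\theta_1(\la-1))+(j+1)\ph(\la)-\la\theta''n}\leq e^{-n(\la\theta''-\ph(\la))}.$$
As $\theta''>\theta_1$, the infimum of the right hand side over $\la\geq1$ is $e^{-n\Lambda(\theta'')}$. By (\ref{nojump}), this is at most $e^{\delta n}p_n$.

Together with (\ref{step1}), (\ref{step2}) and (\ref{first}), we obtain $B_n(e^{\theta'n})\leq e^{(C+6)\delta n}p_n$. It remains to take $\delta$ small.
\end{proof}

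\section{Proof of the upper bound of Theorem \ref{T1}}\label{secup}
Assume $\mu<\infty$ and fix $n\geq1$. Let $w_k:=e^{X_{k+1}+\dots+X_n}$ be the conditional mean number of descendants at time $n$ of an individual of generation $k$. For an individual $u$ of generation $|u|<n$ with $L_u$ children, define its \emph{weight}
$$V_u:=L_u\,w_{|u|+1}.$$
Then $\E[V_u\mid\Pi]=w_{|u|}$. The pair $(L_u,w_{|u|+1})$ is independent of the earlier generations and has independent components, so
\begin{equation}\label{count}
\E_N\big[\#\{u:V_u>y\}\big]=NB_n(y).
\end{equation}

The next inequality follows the truncation method of Fuk and Nagaev \cite{FN}, which was applied to critical Galton--Watson processes in \cite{NV}. Here the truncation level of a family depends on the future environment.

\begin{prop}\label{P3}
If $\mu<\infty$, then for all $x,y>0$ and $n,N\geq1$,
\begin{align}
\P\big(Z_n\geq x,\ V_u\leq y\text{ for all }u\big)&\leq2e^{-x/(2ny)},\label{FN0}\\
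\P(Z_n\geq x)&\leq B_n(y)+2e^{-x/(2ny)},\label{FN1}\\
\P_N(Z_n\geq x)&\leq NB_n(y)+\P(Ne^{S_n}>x/4)+e^{-x/(4ny)}.\label{FN2}
\end{align}
\end{prop}

\begin{proof}
Remove the descendants of all individuals with $V_u>y$. Let $\widetilde Z_k$ be what remains of generation $k$, and put $Y_k:=\widetilde Z_kw_k$. Given $\Pi$ and the first $k$ generations, $Y_{k+1}$ is a sum of $\widetilde Z_k$ independent variables $V_u\mathbf 1_{\{V_u\leq y\}}$. Each takes values in $[0,y]$ and has mean at most $w_k$. For $t>0$ and $v\in[0,y]$ we have $e^{tv/y}\leq1+(e^t-1)v/y$. Hence
$$\E\big[e^{tY_{k+1}/y}\mid\Pi,\widetilde Z_0,\dots,\widetilde Z_k\big]\leq e^{(e^t-1)Y_k/y}.$$
Put $t_k:=1/(n+k)$. Then $e^{t_{k+1}}-1\leq t_{k+1}/(1-t_{k+1})=t_k$. So, given $\Pi$, the sequence $(e^{t_kY_k/y})_{0\leq k\leq n}$ is a supermartingale, and its last term is $e^{\widetilde Z_n/(2ny)}$.

If $N=1$, then $Y_1\leq y$, and so $\E[e^{\widetilde Z_n/(2ny)}]\leq e^{t_1}\leq2$. When no weight exceeds $y$ we have $\widetilde Z_n=Z_n$. This proves (\ref{FN0}), and (\ref{FN1}) follows by (\ref{count}). For general $N$ we have $Y_0=Ne^{S_n}$. On $\{Y_0\leq x/4\}$, Markov's inequality gives $\P_N(\widetilde Z_n\geq x\mid\Pi)\leq e^{-x/(4ny)}$, and (\ref{FN2}) follows in the same way.
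\end{proof}

The upper bound in Theorem \ref{T1} follows from (\ref{markov}) and from (\ref{FN1}) with $x=e^{\theta n}$ and $y=e^{(\theta-\eps)n}$. \qed

\medskip
We record a consequence of Markov's inequality for later use:
\begin{equation}\label{Bmom}
B_n(y)\leq n\,\E[L^\la]\,y^{-\la}e^{(n-1)\kappa(\la)}\qquad(1\leq\la<\beta).
\end{equation}

\section{Proof of Theorem \ref{T2}}
The case $\theta=0$ is (\ref{gamma}), so let $\theta>0$.

\paragraph{Proof of (i).}
We have $\liminf I_n(\theta)\geq\la\theta-\kappa(\la)$ for $\la\leq1$ by (\ref{markov}). The same holds for $1<\la<\beta$ by (\ref{Bmom}) and (\ref{FN1}) with $y=e^{\theta n}/n^3$. As $\kappa$ is left continuous, (\ref{psidual}) gives $\liminf I_n(\theta)\geq\psi(\theta)$.

Conversely, let $(t,s,a)$ be admissible in (\ref{psi}) for some $\theta'>\theta$. If $t=1$, the value of $a$ plays no role, and we replace it by any $a<a_+$. Put $k:=\min(\lfloor tn\rfloor,n-2)$, $j:=n-1-k$ and $K:=\lceil e^{sn}\rceil$. Then
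$$\P(Z_n\geq e^{\theta n})\geq\P(Z_k>0)\,\P(L\geq K)\,\P_K(Z_j\geq e^{\theta n}).$$
The first factor is $e^{-t\gamma n+o(n)}$. By Proposition \ref{P1}, the third is at least $e^{-(1-t)\Lambda(a)n+o(n)}$. The second is a positive constant if $s=0$. If $s>0$, it is at least $e^{-\bar\beta sn+o(n)}$. It is also at least $e^{-\beta sn+o(n)}$ along the subsequence $n_i=\lfloor s^{-1}\log z_i\rfloor$, where $(z_i)$ realizes the lower limit defining $\beta$. Consequently
\begin{equation}\label{both}
\liminf_{n\to\infty}I_n(\theta)\leq\psi_\beta(\theta+),\qquad\limsup_{n\to\infty}I_n(\theta)\leq\psi_{\bar\beta}(\theta+).
\end{equation}
By Lemma \ref{dual}, $\psi(\theta+)=\psi(\theta)$ unless $\beta=\infty$ and $\theta=a_+$.

In this exceptional case $\psi(\theta)=\Lambda(a_+)=-\log\P(X=a_+)$, and we show that $I_n(\theta)\to\psi(\theta)$. We may assume $\P(X=a_+)>0$. Condition every environment on $\{m=e^\theta\}$. It suffices to bound $\P(Z_n\geq e^{\theta n})$ away from $0$ for the resulting BPRE. This is clear if $L=e^\theta$ a.s. Otherwise $\P(L>e^\theta)>0$, and so $\P(Z_r\geq2e^{\theta r})>0$ for some $r$. Since $\E[L^2]<\infty$ and $\theta>0$, under $\P_N$ the variable $Z_j/(Ne^{\theta j})$ has mean $1$ and a second moment bounded uniformly in $N$ and $j$. By the Paley--Zygmund inequality, it exceeds $1/2$ with probability bounded away from $0$. The Markov property at time $r$ completes the proof of (i).

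\paragraph{Convergence in (ii) and (iii).}
The exceptional case has just been treated, so we may assume $\psi(\theta+)=\psi(\theta)$. If $\bar\beta=\beta$ or $\alpha\leq\beta$, then $\psi_{\bar\beta}=\psi$ by (\ref{psidual}). Under the assumptions of (iii), $\kappa$ is differentiable at $\beta$, and (\ref{psidual}) gives $\psi_{\bar\beta}=\psi$ on $[0,\theta^\dagger)$. In both cases the convergence follows from (i) and (\ref{both}).

\paragraph{Failure of convergence in (ii) and (iii).}
Assume $\beta<\min(\alpha,\bar\beta)$. Choose $\beta'\in(\beta,\bar\beta)$ and $z_i\to\infty$ with $\P(L\geq z_i)\leq z_i^{-\beta'}$. Let $h:=\max(\ph,\ph(1))$, with one-sided derivatives $h'_-\leq h'_+=\theta^\dagger$ at $\beta$. Suppose that there is $s>0$ with
\begin{equation}\label{window}
\frac{\beta}{\beta'}\,(\theta-h_-')<s<\theta-h_+'.
\end{equation}
Such an $s$ exists for all large $\theta$. If $\ph(\beta)\neq\ph(1)$, then $h'_-=h'_+$, and it exists for all $\theta>\theta^\dagger$.

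Fix $0<\eta<\min(1,\alpha-\beta)$. All moments of $L$ of order $p<\beta$ are finite. Letting $p\uparrow\beta$, and using H\"older's inequality for the second bound, we get
$$\E[L^{\beta+\eta};L<z_i]\leq z_i^{\eta+o(1)},\qquad\E[L^{\beta-\eta};L\geq z_i]\leq z_i^{-\eta\beta'/\beta+o(1)}.$$
Take $n=n_i:=\lfloor s^{-1}\log z_i\rfloor$ and $y:=e^{\theta n}/n^3$. In $B_n(y)$, apply Markov's inequality with exponent $\beta+\eta$ on $\{L<z_i\}$ and with exponent $\beta-\eta$ on $\{L\geq z_i\}$. By (\ref{FN1}),
$$\liminf_{i\to\infty}I_{n_i}(\theta)\geq\min\Big\{(\beta+\eta)\theta-h(\beta+\eta)-\eta s,\ \ (\beta-\eta)\theta-h(\beta-\eta)+\eta s\frac{\beta'}{\beta}\Big\}.$$
By (\ref{window}), both terms exceed $\beta\theta-h(\beta)=\psi(\theta)$ when $\eta$ is small. In view of (i), $I_n(\theta)$ does not converge. \qed

\section{Proof of Theorem \ref{T3}}
Put $x:=e^{\theta n}$. If $\ph(\beta)<\ph(1)$, then $\kappa$ is nonincreasing on $[0,\beta]$, and we set $\la:=\beta$. In all cases $\psi(\theta)=\la\theta-\kappa(\la)$, and $\la>0$ because $\theta>\ph'(0+)$. By Theorem \ref{T2}, $\P(Z_n\geq x)=e^{-n\psi(\theta)+o(n)}$.

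For $A$ large, the event $\{\max_{k\leq n}Z_k>e^{An}\}$ is exponentially less likely than $\{Z_n\geq x\}$, by (\ref{markov}) with exponent $1$. So we consider, for $k+j=n$ and dyadic $N\in[1,e^{An}]$,
$$p(k,N):=\P(N\leq Z_k<2N,\ Z_n\geq x)\leq\P(Z_k\geq N)\,\P_{2N}(Z_j\geq x).$$
Write $t:=k/n$ and $b:=n^{-1}\log N$. There are $O(n^2)$ pairs $(k,N)$, and $\eps,\delta$ are arbitrary. It therefore suffices to find $c>0$ such that $p(k,N)\leq e^{-n(\psi(\theta)+c)+o(n)}$ uniformly over $t\in T$ and $|b-\pi_\theta(t)|\geq\eps$.

Use (\ref{markov}), (\ref{Bmom}) and Proposition \ref{P3}, with $y$ equal to the level to be reached divided by $n^3$. Uniformly in $k$ and $N$, this gives
\begin{align}
\P(Z_k\geq N)&\leq N^{-\sigma}e^{k\kappa(\sigma)+o(n)},\label{E1}\\
\P_{2N}(Z_j\geq x)&\leq e^{o(n)}\Big((N/x)^\nu e^{j\ph(\nu)}+Nx^{-\nu'}e^{j\kappa(\nu')}\Big),\label{E2}
\end{align}
for fixed $\sigma\in[0,\beta]$, $\nu\in[0,\alpha)$ and $\nu'\in[1,\beta]$. The value $\beta$ is allowed by continuity of $\kappa$. By (\ref{markov}), the second term in (\ref{E2}) can be omitted if $\nu\leq1$.

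We multiply each term of (\ref{E2}) by (\ref{E1}) and write the result as $e^{-n(\psi(\theta)+G)+o(n)}$. For the first term, $\sigma=\la$ gives the gain
$$G_1=(\nu-\la)(\theta-b)-(1-t)\big(\ph(\nu)-\kappa(\la)\big).$$
For the second term, when $\la\geq1$, the choices $\sigma=\nu'=\la$ and $\sigma=1$ give respectively
$$G_2=(\la-1)b,\qquad G_3=t\big(\kappa(\la)-\ph(1)\big)+(\nu'-\la)\theta-(1-t)\big(\kappa(\nu')-\kappa(\la)\big).$$
We need $G_1\geq c$, and also $\max(G_2,G_3)\geq c$ if $\nu>1$.

If $\ph(\beta)<\ph(1)$, then $b\geq\eps$. Taking $\nu=\beta$, we get $G_1\geq\delta(\ph(1)-\ph(\beta))$ and $G_2\geq(\beta-1)\eps$.

Now let $\ph(\beta)>\ph(1)$. Then $\kappa=\ph$ on $[\la,\beta]$. This is clear if $\la=\beta$, and otherwise it follows from $\kappa'(\la+)\geq\theta>0$. Hence
$$G_1=(\nu-\la)\big(\theta-(1-t)\ph'(\la)-b\big)+O\big((\nu-\la)^2\big).$$
\begin{itemize}
\item If $b\geq\pi_\theta(t)+\eps$, take $\nu$ slightly smaller than $\la$, so that $G_1\geq c$. If $\la\leq1$, there is no second term. If $\la>1$, then $G_2\geq(\la-1)\eps$.
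\item If $b\leq\pi_\theta(t)-\eps$, then $\pi_\theta(t)=\theta-(1-t)\ph'(\la)\geq\eps$. Take $\nu$ slightly larger than $\la$, so that $G_1\geq c$. If $\la<1$, there is no second term. If $1\leq\la<\beta$, take $\nu'$ slightly larger than $\la$, so that
$$G_3\geq(\nu'-\la)\pi_\theta(t)+O\big((\nu'-\la)^2\big)\geq c.$$
If $\la=\beta$, then $t\geq\delta$, and $\nu'=\beta$ gives $G_3\geq\delta(\ph(\beta)-\ph(1))$. \qed
\end{itemize}

\section{Proof of Theorem \ref{T4}}
All estimates below are uniform in $x\geq e^{\theta n}$. Note that $n=O(\log x)$. Put $R:=x^{-\beta}e^{n\kappa(\beta)}$, and call a quantity \emph{negligible} if it is at most $x^{-c}R$ for some $c>0$ and all large $n$.

Fix $p\in(1,\min(2,\beta))$. Then fix $\nu\in(\beta,\alpha)$ so close to $\beta$ that, with $r:=\nu-p$,
\begin{equation}\label{choice}
\kappa(\nu)-\kappa(\beta)<(\nu-\beta)\theta,\qquad 1+r<\beta,\qquad\E[m^rL^p]<\infty .
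\end{equation}
The first condition can be met because $\theta>\theta^\dagger$. The third follows from H\"older's inequality, since $L$ has all moments of order less than $\beta$ and $m$ has a moment of order greater than $\beta$. By the first condition, $x^{-\nu}e^{n\kappa(\nu)}$ is negligible.

\paragraph{Step 1: the function $B_n$.}
We claim that
\begin{equation}\label{Border}
B_n(y)=x^{o(1)}R\quad\text{if }y=x^{1+o(1)},\qquad B_n(\sigma x)\sim\sigma^{-\beta}B_n(x)\quad\text{for fixed }\sigma>0 .
\end{equation}
The upper bound in the first claim is (\ref{Bmom}) with $\la\uparrow\beta$. If $\kappa(\beta)=\ph(1)$, the term $k=n-1$ gives the lower bound. Otherwise $a:=\ph'(\beta)=\theta^\dagger<\theta$ and $\Lambda(a)=\beta a-\kappa(\beta)$. By Cram\'er's theorem, the term $k=0$ is then at least
$$\P\big(S_{n-1}\geq a(n-1)\big)\,\P\big(L>ye^{-a(n-1)}\big)=x^{o(1)}R.$$
In particular, negligible quantities are $o(B_n(x))$.

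Next, fix $z_0>0$. The event $\{e^{S_{n-k-1}}>x/z_0\}$ contributes at most $n(z_0/x)^\nu e^{(n-1)\kappa(\nu)}$ to each of
$$B_n(x),\qquad B_n(\sigma x),\qquad\sum_{k<n}\mu^k\,\E\big[(z_0e^{S_{n-k-1}}/x)^\beta\big],$$
and this is negligible. Outside this event, the tail of $L$ is evaluated at $z=xe^{-S_{n-k-1}}\geq z_0$ or at $\sigma z$. Letting $z_0\to\infty$, regular variation gives the second claim in (\ref{Border}). The same argument shows that $B_n(x)$ has the explicit equivalent stated in the theorem when $\P(L>z)\sim c_Lz^{-\beta}$.

\paragraph{Step 2: two large weights on one line of descent.}
Write $u\prec v$ if $u$ is a strict ancestor of $v$. Conditioning on $\Pi$ and summing over $k=|u|<l=|v|<n$, we find
\begin{align}
\Sigma:=\E\sum_{u\prec v}V_u^rV_v^p&=\sum_{0\leq k<l<n}\mu^k\,\E[L^{1+r}]\,e^{(l-k-1)\ph(1+r)}\,\E[m^rL^p]\,e^{(n-l-1)\ph(\nu)}\nonumber\\
&\leq Cn^2e^{n\kappa(\nu)}.\nonumber
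\end{align}
Here we used (\ref{choice}) and $\ph\leq\kappa(\nu)$ on $[1,\nu]$. So we can fix $\delta>0$ such that $x^{-\nu+r\delta+o(1)}\Sigma$ is negligible.

\paragraph{Step 3: a single family produces the deviation.}
Let $y:=x/(\log x)^3$ and fix $\eta\in(0,1/2)$. Call $u$ \emph{big} if $V_u>y$. Call a big individual $u$ \emph{bad} if there is another big individual or if $|Z_n-V_u|>2\eta x$. We show that the expected number of bad individuals is negligible.

Let $D_u$ be the number of descendants of $u$ in generation $n$. As $x^{1-\delta}<y$, a bad individual $u$ is of one of the following four types.

\smallskip
(a) \emph{Some $v\prec u$ has $V_v>x^{1-\delta}$.} The expected number of such big $u$ is at most $x^{-(1-\delta)r}y^{-p}\Sigma$.

\smallskip
(b) \emph{Some $v\succ u$ is big.} The expected number of such big $u$ is at most $y^{-\nu}\Sigma$.

\smallskip
(c) \emph{$|D_u-V_u|>\eta x$.} Telescoping over the generations gives
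$$D_u-V_u=\sum_{v\succ u,\ |v|<n}\big(V_v-w_{|v|}\big).$$
Condition on $\Pi$ and on the tree up to the children of $u$. The sums over successive generations are then martingale differences, and each is a sum of conditionally independent centered terms. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum\xi_i|^p\leq2\sum\E|\xi_i|^p$ for martingale differences and $1\leq p\leq2$. Using it twice, we bound the conditional mean of $|D_u-V_u|^p$ by $C$ times that of $\sum_{v\succ u}V_v^p$. Since $\mathbf 1_{\{V_u>y\}}\leq(V_u/y)^r$, the expected number of such big $u$ is at most $C(\eta x)^{-p}y^{-r}\Sigma$.

\smallskip
(d) \emph{All $v\prec u$ have $V_v\leq x^{1-\delta}$, and either $Z_n-D_u>\eta x$ or some big individual is neither $u$, nor an ancestor, nor a descendant of $u$.} Condition on $\Pi$ and on the numbers of children of $u$ and of its ancestors. The subtrees which branch off the ancestral line of $u$ then evolve as unconditioned branching processes in the given environment. The conditional mean of $Z_n-D_u$ is at most $\sum_{v\prec u}V_v\leq nx^{1-\delta}$. The same bound holds for the mean total weight of each generation of these subtrees. By Markov's inequality, the conditional probability of the event is at most
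$$\frac{nx^{1-\delta}}{\eta x}+\frac{n^2x^{1-\delta}}{y}=x^{-\delta+o(1)}.$$
By (\ref{count}), the expected number of such big $u$ is at most $x^{-\delta+o(1)}B_n(y)$.

\smallskip
All four bounds are negligible, by Step 2 and (\ref{Border}).

\paragraph{Step 4: conclusion.}
By (\ref{FN0}), the probability that $Z_n>x$ and no individual is big is at most $2\exp(-(\log x)^3/(2n))$. This is negligible, as $n=O(\log x)$ and $\log R=O(\log x)$. If $Z_n>x$ and $u$ is big but not bad, then $V_u>(1-2\eta)x$. Conversely, at most one big individual is not bad, and if its weight exceeds $(1+2\eta)x$, then $Z_n>x$. By (\ref{count}) and Step 3,
$$B_n\big((1+2\eta)x\big)-o(B_n(x))\leq\P(Z_n>x)\leq B_n\big((1-2\eta)x\big)+o(B_n(x)).$$
Now use (\ref{Border}) and let $\eta\to0$. \qed

\section{Appendix: characterization of the rate function}
The following lemma is a dual version of the description of $\psi$ as a convex minorant in \cite[Lemma 3]{BB}.

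\begin{lemma}\label{dual}
For every $b\in[\beta,\infty]$, formula (\ref{psidual}) holds for all $\theta\geq0$. Moreover, $\psi_b$ is right continuous at $\theta$, except possibly when $b=\infty$ and $\theta=\max(a_+,0)$.
\end{lemma}

\begin{proof}
For $\theta\in\R$, let $g(\theta)$ be the infimum of $t\gamma+bs+(1-t)\Lambda(a)$ over $t\in[0,1]$, $s\geq0$ and $a\in\R$ with $s+(1-t)a\geq\theta$.

We first check that $g=\psi_b$ on $[0,\infty)$. If $a\geq0$, we can decrease $s$ and $a$ until the constraint is an equality, without increasing the cost. Suppose $a<0$. A minimizer $\la_0$ of $\ph$ on $[0,1]$ satisfies $\la_0\leq\min(\alpha,1)\leq b$. For $b<\infty$ this gives $\Lambda(a)\geq\gamma+\la_0a\geq\gamma+ba$. So the cost is at least $\gamma+b\theta$, which is the cost of $t=1$, $s=\theta$. For $b=\infty$, a finite cost forces $s=0$, hence $t=1$ and $\theta=0$, and the cost is $\gamma$.

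The cost is jointly convex in $(t,s,(1-t)a)$. So $g$ is convex, and it is also nondecreasing and nonnegative. For $0\leq\la\leq b$, its Legendre transform is
$$\sup_{t,s,a}\big\{(\la-b)s-t\gamma+(1-t)(\la a-\Lambda(a))\big\}=\max(-\gamma,\ph(\la))=\kappa(\la),$$
because $\ph$ is convex and lower semicontinuous. The transform is infinite for $\la>b$. It is also infinite for $\la<0$, since $g\leq\gamma$ on $(-\infty,0]$. By the Fenchel--Moreau theorem, the right hand side of (\ref{psidual}) is the lower semicontinuous hull of $g$.

If $b<\infty$ or $a_+=\infty$, then $g$ is finite on $\R$, hence continuous, and we are done. Otherwise $g$ is finite to the left of $\theta_+:=\max(a_+,0)$ and infinite to the right, so only the point $\theta_+$ remains to be checked. If $\theta_+=0$, then $g(0)\leq\gamma=-\kappa(\la_0)$. If $\theta_+=a_+>0$, then $\kappa(\la)=\ph(\la)$ for large $\la$, and $\la a_+-\ph(\la)$ is nondecreasing in $\la$. Hence
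$$g(a_+)\leq\Lambda(a_+)=\lim_{\la\to\infty}\big(\la a_+-\kappa(\la)\big).$$
In both cases $g(\theta_+)$ does not exceed its hull, so the two are equal.
\end{proof}

\end{document}
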